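\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\zz}{\mathbf z}
\newcommand{\oK}{\overline K}
\newcommand{\oR}{\overline R}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Nm}{Nm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

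\title{Entire quotients of holonomic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be entire solutions of linear differential equations with polynomial coefficients, and assume that $f/g$ is entire. For constant coefficients, Ritt's theorem and its extensions show that $f/g$ is holonomic. In general this is false. We determine the obstruction, with no assumption on the equations: $f/g$ becomes holonomic after multiplication by finitely many factors $e^{2\pi i\alpha}-1$, with $\alpha$ integral over $\C[z]$. Every nonconstant such $\alpha$ gives rise to a non-holonomic quotient. The proof locates zeros by means of the Stokes structure at infinity, and studies them by a determinant method over Robinson's valued field.
\end{abstract}

\keywords{Holonomic function, Ritt's quotient theorem, Stokes phenomenon, Picard--Vessiot ring, common zeros, determinant method}
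\subjclass{34M40, 30D20, 12H05}

\maketitle

\section*{Introduction}

Let $f$ and $g$ be entire functions whose quotient $h=f/g$ is entire. If $f$ and $g$ are exponential sums $\sum c_je^{\lambda_jz}$, then so is $h$, by a theorem of Ritt \cite{Rit29}. If the $c_j$ are polynomials, the same holds after multiplying $h$ by a polynomial (see \cite{Shi63}). These functions are the solutions of linear differential equations with constant coefficients. One would like to treat all \emph{holonomic} functions, that is, the solutions of linear equations with polynomial coefficients.

In \cite{Rub91}, Rubel showed that an entire quotient of entire holonomic functions need not be holonomic. An example is
\[
\frac{\sin\pi z^2}{\sin\pi z},
\]
which already appears in Problem 2.27 of \cite{HL18}. Its numerator and denominator are algebraically independent. The division is possible for an arithmetic reason, namely that the square of an integer is an integer. This leaves the problem of finding the statement which replaces Ritt's theorem. To our knowledge, no answer was known for general holonomic functions.

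Our answer is Theorem \ref{thm:main}. For an algebraic function $\alpha$ which is integral over $\C[z]$, let $b_\alpha$ be the product of $e^{2\pi i\alpha}-1$ over the branches of $\alpha$. We prove that, for arbitrary entire holonomic $f$ and $g$ with $h=f/g$ entire,
\[
b_{\alpha_1}\cdots b_{\alpha_m}\,h\quad\text{is holonomic}
\]
for suitable $\alpha_1,\dots,\alpha_m$. Each $e^{2\pi i\alpha_j}$ is algebraic over $\C(z,g,g',\dots)$, and $\alpha_j$ has a branch growing like $z^{k}$ with $k>0$ at most half the order of $f$. For instance, no factor is needed when $g$ is the Airy function, whatever the growth of $f$. Algebraic exponents cannot be replaced by polynomial ones, and the bound on $k$ is attained.

Here is an outline of the argument. On a sector at infinity, a holonomic function is a finite sum of exponentials with coefficients of moderate growth. Suppose that a polar divisor of $h$ in a Picard--Vessiot ring involves exponentials of degree $k>0$. The form of the Stokes matrices then produces a direction in which its equation has at least $cr^k$ zeros of modulus comparable to $r$. The numerator vanishes at all of them, but it may grow much faster than $e^{r^k}$, so that comparing growth with the number of zeros gives no contradiction. We use instead the integers which label the branches of the logarithm at these zeros. They turn out to satisfy algebraic relations, and these force the divisor to have an equation $e^{2\pi i\alpha}=1$. Ramis' density theorem shows that all polar divisors are conjugate to divisors of this kind.

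Section \ref{sec:hol} recalls what we need from differential Galois theory, and Section \ref{sec:zeros} counts zeros on sectors. Section \ref{sec:common} contains the study of common zeros. The theorem is proved in Section \ref{sec:main}, and Section \ref{sec:ex} gives examples and consequences. A lemma of differential algebra is deferred to Appendix \ref{app}.

We end with some related works. For exponential polynomials of higher order, \cite[\S3.4]{HITW22} gives a version of Ritt's theorem in which the coefficients of the quotient may themselves be quotients of lower order. Quotient theorems based on Nevanlinna theory are proved in \cite{Guo19,LW19}; the latter assumes that the denominator has maximal growth. For $E$-functions, the quotient problem is part of a conjecture of Jossen, and \cite{FR25} treats the quotients $L(g)/g$ with $L$ a differential operator. Common zeros of exponential polynomials of finite order are counted in \cite{Str26}, and zeros of Bessel functions are studied by point counting in \cite{BKKP26}. Our method combines the determinant method of \cite{BP89}, in a non-archimedean form (compare \cite{CCL15}), with the argument of Ax \cite{Ax71}. Such a combination goes back to Pila and Zannier \cite{PZ08}. We do not need the coefficients to be definable in an o-minimal structure, and so the zeros are allowed to accumulate along singular directions of summation.

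\section{Holonomic functions}\label{sec:hol}

Set $K=\C(z)$, and let $\oK$ be the field of algebraic functions. An \emph{abelian integral} is a primitive of an element of $\oK$. Holonomic functions form a ring, which contains $\oK$, the abelian integrals and their exponentials. We regard all of them as germs at infinity on the Riemann surface of $\log z$.

\subsection{Picard--Vessiot rings}\label{sse:PV}
(Refer to \cite[Chapter 1]{PS03}.)
Let $Y$ be a fundamental matrix of a differential system over $K$, let $R=K[Y,\det Y^{-1}]$, and let $G$ be the Galois group. Then $R$ is the set of holonomic elements of $\Frac R$, and its only $G$-stable ideals are $0$ and $R$.

Let $K'$ be the algebraic closure of $K$ in $R$. The spectrum of $R$ is a $G^\circ$-torsor over $K'$, which is trivial by Steinberg's theorem. Since a connected linear algebraic group has a finite Picard group, $R$ is a regular domain with finite divisor class group. The ring $\oR=\oK\otimes_{K'}R$ is a Picard--Vessiot ring over $\oK$, with group $G^\circ$. It is also regular, and consists of the holonomic elements of its fraction field.

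\subsection{Exponents}
An \emph{exponent} is a finite sum
\[
q=\sum_{\rho\in\Q_{>0}}c_\rho z^\rho+c_0\log z .
\]
Its degree is the largest $\rho$ with $c_\rho\ne0$, and is $0$ if $q\in\C\log z$.

Write a formal fundamental matrix at infinity as $\widehat Hz^Le^Q$. Choose an integer $p$ and a finitely generated group $\Lambda$ of exponents, with $\Lambda\cap\Q\log z=0$, so that $\widehat H$ is a Laurent series in $z^{-1/p}$ and $z^Le^Q$ has entries in $\C[z^{\pm1/p},\log z][e^\Lambda]$. We always enlarge the system so that $R$ contains this last ring. Denote by $\Lambda_{\le k}$ the saturated sublattice of exponents of degree at most $k$.

\subsection{Stokes phenomenon}
(Refer to \cite[Chapters 7 and 8]{PS03}.)
For $\theta\in\R$, let $H_\theta$ be the multisum of $\widehat H$ in a direction slightly larger than $\theta$. It is asymptotic to $\widehat H$ on a sector around $\theta$. Set $R_\theta=K[z^{1/p},\log z,H_\theta,\det H_\theta^{-1}]$. Multisummation is a morphism of differential algebras, so an element of $R_\theta$ is determined by its formal expansion. Every $a\in R$ has a unique decomposition
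\begin{equation}\label{eq:dec}
a=\sum_{q\in\Lambda}a_{q,\theta}\,e^q,\qquad a_{q,\theta}\in R_\theta .
\end{equation}
We will use two facts.

\begin{itemize}
\item[(S)] The formal expansion of \eqref{eq:dec} is locally constant in $\theta$ outside a discrete set of singular directions. Crossing a singular direction $\theta_0$, in either sense, applies a Stokes automorphism or its inverse. This sends a term of exponent $q$ to itself, plus terms of exponents $q'$ such that $q'-q$ has positive degree and its leading term is real and negative on the ray $\arg z=\theta_0$.
\item[(R)] (Ramis.) The local Galois groups at the singular points generate a Zariski dense subgroup of $G$. Each of them is topologically generated by the local monodromy, the exponential torus and the Stokes automorphisms.
\end{itemize}

Entire functions in $R$ are fixed by the local groups at finite distance, for every choice of paths, and by the monodromy at infinity.

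\begin{definition}
For $a\in R\smallsetminus\{0\}$, let $\ell_\theta(a)$ be the largest degree of a difference of two exponents occurring in \eqref{eq:dec}. The \emph{level} of $a$ is $\max_\theta\ell_\theta(a)$.
\end{definition}

\subsection{Coefficients}\label{sse:coef}
Fix $\theta$ and a small open sector $S$ around it. Estimates on $S$ are meant as $z\to\infty$, uniformly on closed subsectors. Let $\K$ be the algebraic closure of the field generated by $R_\theta$ and by all abelian integrals.

\begin{lemma}\label{lem:K}
The field $\K$ is a differential field of holomorphic germs on $S$.
\begin{itemize}
\item[(i)] Every $\kappa\in\K^\times$ satisfies $\kappa\sim cz^a(\log z)^b$, with $c\in\C^\times$ and $a,b\in\Q$. Hence $\kappa'/\kappa=a/z+o(1/z)$.
\item[(ii)] The $e^q$, $q\in\Lambda$, are linearly independent over $\K$. They thus span a ring of Laurent polynomials $\K[\Lambda]$, which is flat over $R=R_\theta[\Lambda]$.
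\item[(iii)] Each term $\kappa e^q$ of $g\in\K[\Lambda]$ is a $\K$-linear combination of $g,g',g'',\dots$
\end{itemize}
\end{lemma}

\begin{proof}
An abelian integral is a convergent Puiseux series plus a multiple of $\log z$. So (i) holds before taking the algebraic closure. An irreducible polynomial over that field has no zero of its discriminant near infinity in $S$. Its roots are therefore holomorphic germs, and its Newton polygon gives (i) for them. By (i), $e^q\notin\K$ for $q\neq0$. Differentiating a shortest linear relation gives (ii), and the non-vanishing of the Wronskian gives (iii).
\end{proof}

\section{Zeros on sectors}\label{sec:zeros}

Zeros are counted with multiplicity in this section.

\subsection{An upper bound}

\begin{lemma}\label{lem:upper}
Let $k>0$, $C>0$ and $0\ne g\in\K[\Lambda_{\le k}]$. The number of zeros of $g$ in the disc $|z-z_0|\le C|z_0|^{1-k}$ is bounded as $z_0\to\infty$ in a closed subsector of $S$.
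\end{lemma}

\begin{proof}
By Lemma \ref{lem:K}(i), a term $\kappa e^q$ of $g$ is killed by an operator $d/dz-a$ with $a=O(z^{k-1})$. Removing the terms one at a time, we see that $g$ is killed by a product of such operators. In the variable $t=(z-z_0)|z_0|^{k-1}$, this is a monic equation whose coefficients are bounded on $|t|\le2C$. Its solutions with Cauchy data of norm one form a normal family with nonzero limits. Hurwitz's theorem gives the bound.
\end{proof}

\subsection{A lower bound}

\begin{lemma}\label{lem:lower}
Let $a\in R$ have level $k>0$. There is a direction $\theta$ with the following property. For every sector around $\theta$ there is $c>0$ such that, for all large $r$, the function $a$ has at least $cr^k$ zeros in that sector with $r\le|z|\le2r$.
\end{lemma}

\begin{proof}
(i) By (S), some exponent of $a$ survives each crossing of a singular direction. After dividing $a$ by one $e^q$, we may thus assume that its exponents lie in $\Lambda_{\le k}$ for all $\theta$. Let $\Gamma_\theta\subset\C$ be the set of their coefficients of $z^k$.

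Consider a singular direction $\theta_0$ and a line on which $\Im(\gamma e^{ik\theta_0})$ is constant. By (S), this line meets $\Gamma_\theta$ before the crossing if and only if it does so afterwards, and its point of $\Gamma_\theta$ with largest $\Re(\gamma e^{ik\theta_0})$ is unchanged. Indeed, jumps of degree larger than $k$ do not affect the exponents in $\Lambda_{\le k}$. Those of degree $k$ lower the real part along the line, and those of smaller degree act unipotently on the terms with a given $\gamma$.

We claim that, for some $\theta$, the maximum of $\Re(\gamma e^{ik\theta})$ on $\Gamma_\theta$ is attained twice. Otherwise the maximizing point is locally constant in $\theta$, hence equal to a fixed $\gamma_0$. For all other $\gamma\in\Gamma_\theta$, the argument of $(\gamma-\gamma_0)e^{ik\theta}$ then lies in $(\pi/2,3\pi/2)$. Since the level is $k$, such a $\gamma$ exists for some nonsingular $\theta$.

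Suppose that its argument is at least $\pi$, and let $\theta$ increase. The largest of these arguments grows with speed $k$ between singular directions. Once larger than $\pi$, it is attained at one of the unchanged points described above, so it does not drop at a crossing. It therefore reaches $3\pi/2$, a contradiction. If the argument is less than $\pi$, let $\theta$ decrease instead.

(ii) Take $\theta$ as in the claim. On a sector around it, set
\[
u_r(z)=r^{-k}\log|a(rz)|,\qquad u(z)=\max_{\gamma\in\Gamma_\theta}\Re(\gamma z^k).
\]
One has $u_r\le u+o(1)$ locally uniformly. By Lemma \ref{lem:K}(iii) and Cauchy's estimates, the maximum of $u_r$ on any disc centered at $z$ is at least $u(z)-o(1)$. Compactness of subharmonic functions and Hartogs' lemma then give $u_r\to u$ in $L^1_{\mathrm{loc}}$. Hence $\Delta u_r\to\Delta u$, and $\Delta u$ has positive mass on every segment of the ray $\arg z=\theta$.
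\end{proof}

\section{Common zeros}\label{sec:common}

\subsection{Statement of the result}
Keep the notation of \S\ref{sse:coef}. Fix $k>0$, and assume that the opening of $S$ is less than $1/(k+1)$.

\begin{proposition}\label{pro:local}
Let $f,g\in\K[\Lambda]$ be nonzero and coprime, with $g\in\K[\Lambda_{\le k}]$. Assume that
\begin{itemize}
\item[(a)] in some closed subsector, $g$ has at least $cr^k$ zeros with $r\le|z|\le2r$, for some $c>0$ and all large $r$;
\item[(b)] in every closed subsector, $f$ vanishes at all sufficiently large zeros of $g$.
\end{itemize}
Then there is an algebraic function $\alpha\sim c'z^k$, $c'\neq0$, such that $e^{2\pi i\alpha}\in\K^\times e^\Lambda$ and $e^{2\pi i\alpha}-1$ is an irreducible factor of $g$. Moreover, $\Lambda$ contains an exponent of degree at least $2k$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Generic zeros}\label{sse:generic}
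We work in a nonstandard extension which is saturated for families of cardinality $2^{2^{\aleph_0}}$. Fix an infinite $r>0$. A number $x\in{}^*\C$ is \emph{moderate} if $|x|\le r^N$ for some standard $N$, and \emph{negligible} if $|x|\le r^{-N}$ for all standard $N$. The moderate numbers form a valuation ring, whose maximal ideal consists of the negligible ones. Its residue field $\F$ is Robinson's field. It is algebraically closed, and complete for the ultrametric absolute value
\[
|x|_\F=\exp\bigl(\operatorname{st}(\log|x|/\log r)\bigr)
\]
(see \cite{LR75}). A nonzero moderate element of ${}^*\Z$ has absolute value at least $1$. Constants implied by $O$ and $\asymp$ are standard, and $o(1)$ means infinitesimal.

\begin{definition}
A \emph{sample at scale $r$} is an internal set $Z$ of zeros of $g$, contained in a standard closed subsector of $S$, whose points satisfy $|z|\asymp r$ and have mutual distances at least $r^{1-k}$, and such that $\#Z/r^k$ is not infinitesimal.
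\end{definition}

Samples exist by (a) and Lemma \ref{lem:upper}, and $f$ vanishes on them by (b). Fix a sample $Z$. Call a subset of $Z$ \emph{definable} if it has the form $\{z\in Z:(r,z)\in{}^*A\}$ with $A\subset\R\times\C$, and \emph{thin} if it has $o(r^k)$ elements. By saturation, there is a point $\zz\in Z$ lying in no thin definable set. (This is a wide point in the sense of \cite{Hru12}.) Let $\mathcal Z$ be the intersection of the definable sets containing $\zz$. By saturation again, $\mathcal Z$ contains an internal set $Z'$ with $\#Z'\ge r^k/\log r$.

\begin{notation}
Let $d$ be the rank of $\Lambda$, and $n$ that of the saturated sublattice
\[
\Lambda_0=\{q\in\Lambda:\Re q(\zz)=O(\log r)\}.
\]
Let $J\subset\K[\Lambda_0]$ be the prime ideal of elements which are negligible at $\zz$, and set $J_k=J\cap\K[\Lambda_0\cap\Lambda_{\le k}]$. Let $\Lambda_*\subset\Lambda_0$ be the annihilator of the identity component of the stabilizer of $J$ in the torus $\operatorname{Spec}\K[\Lambda_0]$. Set $\Lambda_*^k=\Lambda_*\cap\Lambda_{\le k}$.
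\end{notation}

All points of $\mathcal Z$ give the same $\Lambda_0$ and $J$. The ideal $J$ is graded by $\Lambda_0/\Lambda_*$. So $J$ is generated by elements of $\K[\Lambda_*]$, and $J_k$ by elements of $\K[\Lambda_*^k]$.

Evaluation at $\zz$ embeds $\K$ into ${}^*\C$ as a trivially valued field, by Lemma \ref{lem:K}(i). Recall Abhyankar's inequality: the transcendence degree of an extension of valued fields is at least that of the residual extension, plus the rational rank of the quotient of the value groups.

\begin{lemma}\label{lem:height}
One has $\hgt J\ge2$. The ideal of elements of $\K[\Lambda_{\le k}]$ vanishing at $\zz$ has height at most $\hgt J_k$. In particular, $J_k\ne0$ and $\Lambda_*^k\ne0$.
\end{lemma}

\begin{proof}
The field generated over $\K$ by the $e^{q(\zz)}$, $q\in\Lambda$, has transcendence degree at most $d-2$, since $f$ and $g$ are coprime. Its residue field has transcendence degree at least $n-\hgt J$, and its value group has rational rank at least $d-n$. This gives the first assertion. The same computation for $\Lambda_{\le k}$ gives the second one, and the ideal in question contains $g$.
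\end{proof}

\subsection{Relations with constant coefficients}

\begin{proposition}\label{pro:const}
There are abelian integrals $\mu_q$, depending additively on $q\in\Lambda_*$, such that the functions $\chi_q=e^{2\pi i\mu_q}$ have the following properties.
\begin{itemize}
\item[(i)] One has $\chi_q\in\K^\times e^q$, and $J$ is generated by Laurent polynomials in the $\chi_q$ with complex coefficients. They define an irreducible subvariety $V\subset\operatorname{Hom}(\Lambda_*,\C^\times)$ with finite stabilizer.
\item[(ii)] The $\mu_q$ generate a field of transcendence degree one over $\C$.
\item[(iii)] If $X\subset\mathcal Z$ is internal and $\#X\ge r^\varepsilon$ for a standard $\varepsilon>0$, then all the $\chi_q$ are constant, up to negligible errors, on some infinite subset of $X$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X$ be as in (iii), and let $q_1,\dots,q_n$ be a basis of $\Lambda_0$.

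\smallskip
(1) \emph{An affinoid algebra.} Set $\eta=\varepsilon/(8n+8)$ and $\varpi=r^{-\eta}$. The points $(z/r,q_1(z),\dots,q_n(z))$, for $z\in X$, lie in a part of $\C\times(\C/2\pi i\Z)^n$ which is covered by $O(r^{\varepsilon/2}\log^nr)$ boxes of side $\varpi^2$. So there are $z_0\in X$ and infinitely many $z\in X$ with
\[
z=z_0(1+\varpi t_0),\qquad q_j(z)=q_j(z_0)+2\pi i\,m_j+\varpi t_j,
\]
where $m_j\in{}^*\Z$ and $t_0,\dots,t_n=O(\varpi)$. The residues of the tuples $t$ are distinct $\F$-points of the Tate algebra $A=\F\langle T_0,\dots,T_n\rangle$. They lie in the polydisc of radius $\varrho=e^{-\eta}<1$.

By Cauchy's estimates, the Taylor expansion of $\kappa(z_0(1+\varpi T_0))$ defines a morphism $\K\to A$, compatible with evaluation at these points. Define elements of $A$ by
\[
Y_j=e^{q_j(z_0)}\exp(\varpi T_j),\qquad M_j=\frac{q_j-q_j(z_0)-\varpi T_j}{2\pi i}.
\]
Their values at our points are the residues of $e^{q_j(z)}$ and $m_j$. Define $Y^q$ and $M_q$ for $q\in\Lambda_0$ by multiplicativity and additivity.

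Since $A$ is noetherian, there is an infinite subset $X'$ of our points whose ideal is prime. Let $B$ be the quotient by this ideal, and $s\ge1$ its dimension. As these points come from $\mathcal Z$, the kernel of the morphism $\K[\Lambda_0]\to B$, $e^q\mapsto Y^q$, is $J$.

\smallskip
(2) \emph{The determinant.} We claim that, in $\Frac B$,
\begin{equation}\label{eq:BP}
\trdeg_\F\F(M_1,\dots,M_n)\le s .
\end{equation}
By Noether normalization \cite[\S6.1.2]{BGR84}, $B$ is finite over a Tate algebra $\F\langle U_1,\dots,U_s\rangle$. The $U_j$ are obtained by substitutions of the form $T_j\mapsto T_j+T_l^{c}$, so $|U_j|_\F\le\varrho$ on $X'$. Choose module generators $b_l$. By the open mapping theorem, every $b\in B$ can be written as $\sum c_{l\nu}b_lU^\nu$ with $|c_{l\nu}|_\F\le C\|b\|$.

Suppose that $s+1$ of the $M_j$ are algebraically independent. Their $N=(D+1)^{s+1}$ monomials of degree at most $D$ in each variable are linearly independent on $X'$. So there are $N$ points of $X'$ at which the determinant $\delta$ of their values is nonzero. It is the residue of an integer, whence $|\delta|_\F\ge1$.

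Now expand each monomial as above. A nonzero term in the resulting expansion of $\delta$ involves $N$ distinct pairs $(l,\nu)$, so that $\sum|\nu|\ge cN^{1+1/s}$ for large $N$. Hence
\[
|\delta|_\F\le C_1^{DN}\varrho^{\,cN^{1+1/s}},
\]
with $C_1$ and $c>0$ independent of $D$. Since $N^{1/s}/D\to\infty$, this is less than $1$ for large $D$. This proves \eqref{eq:BP}.

\smallskip
(3) \emph{Differential forms.} Let $E$ be the algebraic closure of $\Frac B$. The derivations $\partial/\partial U_j$ extend to $E$, with common field of constants $\F$. A nonzero multiple of each one is a continuous derivation of $B$, so they obey the chain rule for elements of $A$. Since $z$ is not constant on $X'$, their span has a basis $\partial_0,\dots,\partial_{s-1}$ with $\partial_0z=1$ and $\partial_jz=0$ for $j\ge1$.

The subfields $\F$ and $\K$ of $E$ are linearly disjoint over $\C$, because $\partial_0$ kills $\F$ and induces $d/dz$ on $\K$. Let $\K_\F$ be the algebraic closure of their compositum. It is stable under all the $\partial_j$. Consider the forms
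\[
\omega_q=\frac{dY^q}{Y^q}+2\pi i\,dM_q\in\Omega_{E/\K_\F},\qquad q\in\Lambda_0 .
\]
By construction,
\begin{equation}\label{eq:der}
\partial_jY^q/Y^q+2\pi i\,\partial_jM_q=\partial_jq\in\K .
\end{equation}
So the $\omega_q$ are killed by the Lie derivatives along all the $\partial_j$, and they vanish on $\partial_1,\dots,\partial_{s-1}$.

Suppose that $\sum c_j\omega_{p_j}=0$, with $p_j\in\Lambda_0$ and with $c_j\in\F$ linearly independent over $\Q$. By Lemma \ref{lem:Ax}, the elements $u_j=Y^{p_j}$ and $v=\sum c_j(2\pi iM_{p_j}-p_j)$ belong to $\K_\F$. By \eqref{eq:der}, $\sum c_ju_j'/u_j+v'=0$. Lemma \ref{lem:PV} and \eqref{eq:der} then give, for each $q=p_j$,
\begin{equation}\label{eq:frozen}
Y^q=\gamma_q\kappa_q,\qquad M_q\in\mu_q+\F,\qquad \mu_q=\frac{q-\log\kappa_q}{2\pi i},
\end{equation}
where $\gamma_q\in\F^\times$, $\kappa_q\in\K^\times$, and $\mu_q$ is an abelian integral. In particular, every $\omega_{p_j}$ is zero.

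Let $\Lambda_1=\{q\in\Lambda_0:\omega_q=0\}$, and let $l$ be its rank. Then \eqref{eq:frozen} holds on $\Lambda_1$, and we choose $\mu_q$ additively. A shortest $E$-linear relation between the $\omega_q$, with one coefficient equal to $1$, has coefficients in $\F$, as one sees by taking Lie derivatives. Writing these coefficients in a $\Q$-basis and using the previous paragraph, we find that the $\omega_q$ span a space of dimension $n-l$.

\smallskip
(4) \emph{Transcendence degrees.} The derivations $\partial_1,\dots,\partial_{s-1}$ are linearly independent on $\K_\F(Y)$, since a combination killing the $Y_j$ kills all the $T_j$. Therefore
\[
\trdeg_{\K_\F}\K_\F(Y,M)\ge(n-l)+(s-1).
\]
Let $\tau$ be the transcendence degree over $\C$ of the $\mu_q$, $q\in\Lambda_1$. By \eqref{eq:BP} and \eqref{eq:frozen}, the $M_j$ have transcendence degree at most $s-\tau$ over $\K_\F$. Using also $\hgt J\geq2$, we get
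\[
n-l-1+\tau\le\trdeg_{\K_\F}\K_\F(Y)\le\min(n-l,\,n-2).
\]
Thus $l\ge1$. Since $e^q\notin\K$, the function $\mu_q$ is not constant for $q\ne0$. It follows that $\tau=1$, and that the $Y^q$, for $q$ in a basis of a complement of $\Lambda_1$, are algebraically independent over $\K_\F$.

The element $\chi_q=e^q/\kappa_q$ is sent to $\gamma_q\in\F$ for $q\in\Lambda_1$. By linear disjointness, $J$ is generated by the relations over $\C$ between the $\gamma_q$. In particular $\Lambda_*\subset\Lambda_1$. Restricting to $\Lambda_*$, we obtain (i), (ii), and (iii) for the given $X$.

Another choice of $X$ gives data $\widetilde\chi$ and $\widetilde V$. The ratio $\widetilde\chi/\chi$ is a $\K$-point of the transporter from $V$ to $\widetilde V$, which is a finite variety over $\C$. So this ratio is constant, and (iii) holds for every $X$.
\end{proof}

We write $\chi$ for the tuple of the $\chi_q$ over a basis of $\Lambda_*$. Constants may be added to the $\mu_q$, at the cost of translating $V$.

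\subsection{Polynomial dependence}

\begin{lemma}\label{lem:poly}
Let $0\neq q_1\in\Lambda_*^k$ and $\mu=\mu_{q_1}$.
\begin{itemize}
\item[(i)] One has $\deg q_1=k$, and the mutual distances of the points $\mu(z)$, $z\in Z$, are bounded below by a standard positive number.
\item[(ii)] For $q\in\Lambda_*$, one has $\mu_q=\phi_q(\mu)$ with $\phi_q$ a complex polynomial.
\item[(iii)] For $q\in\Lambda_*^k$, the polynomial $\phi_q$ is affine. Its slope $\lambda_q$ is the ratio of the coefficients of $z^k$ in $q$ and $q_1$. It differs by a negligible amount from an element of ${}^*\Q$ with denominator $r^{o(1)}$, and in particular it is real.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition \ref{pro:const}(iii), for every standard $N$ the set $\chi(Z')$ is covered by at most $r^{1/N}$ balls of radius $r^{-N}$. By overspill, this holds for an infinite $N$. So there is an internal $X\subset Z'$ with $\#X\ge r^{k-o(1)}$ on which $\chi$ is constant up to negligible errors. Fixing $z_0\in X$, we have on $X$
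\begin{equation}\label{eq:int}
\mu_q(z)=\mu_q(z_0)+m_q(z)+\text{negligible},\qquad m_q(z)\in{}^*\Z .
\end{equation}

(i) Let $j=\deg q_1$. Then $\mu'\sim cz^{j-1}$ with $c\ne0$; for $j=0$ this uses $q_1\notin\Q\log z$. Since $S$ is narrow, $|\mu(z)-\mu(z')|\asymp r^{j-1}|z-z'|$ on $Z$. Hence $m_{q_1}$ is injective on $X$, with values $O(r^j)$. This forces $j=k$, and (i) follows.

(ii) By Proposition \ref{pro:const}(ii), $\mu_q=\phi_q(\mu)$ for an algebraic function $\phi_q$. If it is not a polynomial, there is $D\geq1$ with $\phi_q^{(D)}(w)\sim cw^{-b}$, where $c\ne0$ and $b>0$. Choose $D+1$ points of $X$ at which the integers $m_{q_1}$ lie in an interval of length $r^{o(1)}$. The divided difference of $\phi_q$ at the corresponding values of $\mu$ has modulus $\asymp r^{-kb}$. By \eqref{eq:int}, it differs by a negligible amount from a rational number with denominator $r^{o(1)}$. Such a number is zero or has modulus at least $r^{-o(1)}$, a contradiction.

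(iii) Compare the orders of growth, and use the same divided difference with $D=1$.
\end{proof}

We will use twice the following remark. Let $(x_j)_{j\in\Z}$ be a standard sequence, equidistributed in a compact torus as $j\to\pm\infty$, and let $\Gamma$ be a closed set of measure zero. Then an internal set of integers $j=O(r^k)$ for which $x_j$ is infinitely close to $\Gamma$ has $o(r^k)$ elements. Indeed, $\Gamma$ has neighborhoods of arbitrarily small measure.

\begin{lemma}\label{lem:principal}
The number $\Im\mu(\zz)$ is finite. The ideal $J_k$ is generated by a single irreducible Laurent polynomial $P(\chi)$ in the $\chi_q$, $q\in\Lambda_*^k$, with complex coefficients.
\end{lemma}

\begin{proof}
The ideal $J_k$ is defined by the closure $V_k$ of the projection of $V$ to $\operatorname{Hom}(\Lambda_*^k,\C^\times)$. Since $J_k\ne0$, some nontrivial sum $\sum b_qe^{2\pi i\lambda_q\mu}$ is negligible at $\zz$. The $\lambda_q$ are real and distinct, and no term is negligible. If $\Im\mu(\zz)$ were infinite, one term would dominate the others. This proves the first assertion.

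Take a basis $q_1,\dots,q_l$ of $\Lambda_*^k$, and normalize so that $\mu_{q_j}=\lambda_j\mu$. The numbers $1=\lambda_1,\dots,\lambda_l$ are linearly independent over $\Q$. Fix a standard $M>|\Im\mu(\zz)|$. Let $\Gamma$ be the compact set of those $(x_2,\dots,x_l)\in(\R/\Z)^{l-1}$ for which
\[
\bigl(e^{2\pi iw},e^{2\pi i(x_2+\lambda_2w)},\dots,e^{2\pi i(x_l+\lambda_lw)}\bigr)\in V_k
\quad\text{for some }|w|\le M+1 .
\]
Suppose that $\dim V_k\le l-2$. The complex solutions $x$ of this condition lie in a countable union of complex submanifolds of $\C^{l-1}$ of positive codimension. So $\Gamma$ has measure zero.

Consider the definable set of those $z\in Z$ at which $|\Im\mu|\le M$ and fixed equations of $V_k$ have modulus at most $1/r$. For such $z$, let $m$ be an integer nearest to $\mu(z)$. Then $(\lambda_2m,\dots,\lambda_lm)$ is infinitely close to $\Gamma$. By Kronecker--Weyl equidistribution and Lemma \ref{lem:poly}(i), this definable set is thin. But it contains $\zz$. Hence $V_k$ is a hypersurface.
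\end{proof}

\subsection{Change of scale}
Lemma \ref{lem:poly}(iii) does not imply that $\lambda_q$ is rational, since it could be a Liouville number. We get around this by using a second sample.

\begin{lemma}\label{lem:binomial}
Up to a unit, $P(\chi)=\chi_{q_1}-c$, with $c\in\C^\times$ and $q_1$ primitive.
\end{lemma}

\begin{proof}
Suppose not. As $P$ is irreducible, there are two linearly independent differences $q,q'$ of its exponents. The ratio $\lambda$ of their coefficients of $z^k$ is real and irrational.

As a function of $\mu$, the element $P(\chi)$ is an exponential sum with at least two real frequencies. Its zeros lie in a horizontal strip, and every piece of this strip of some fixed length contains one (see \cite[Chapter VI]{Lev64}). Let $\Sigma$ be the half-strip $|\Im\mu(z)|\le M$ near infinity which contains $\zz$. We take $M$ so large that these zeros have $|\Im\mu|\le M-1$. The set $\Sigma$ lies in a closed subsector of $S$.

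For $p\in\Lambda_{\le k}$, the function $\Re p/\log|z|$ has a limit in $[-\infty,+\infty]$ along $\Sigma$. Indeed, $dp/d\mu$ is bounded, so it suffices to consider the curve $\Im\mu=0$. There the function is definable in the o-minimal structure $\R_{\mathrm{an,exp}}$ \cite{DM94}, because $\mu$ is a convergent Puiseux series plus a multiple of $\log z$. So $\Lambda_0\cap\Lambda_{\le k}$ consists of those $p$ for which the limit is finite. After dividing $g$ by a dominant exponential, we can write
\[
g=g_0+g_1,\qquad 0\ne g_0\in\K[\Lambda_0\cap\Lambda_{\le k}],\qquad g_1=O(z^{-N})\ \text{ on $\Sigma$, for all }N .
\]
Since $g(\zz)=0$, one has $g_0\in J_k$. Hence $P(\chi)$ divides $g_0$.

Let $\tilde r$ be an infinite denominator of a convergent of $\lambda$. From now on, ``negligible'' refers to $\tilde r$. There is an internal set of at least $c\tilde r^k$ zeros of $P(\chi)$ in $\Sigma$, with $c>0$ standard, of modulus $\asymp\tilde r$ and with mutual distances at least $2\tilde r^{1-k}$. Let $z_1$ be one of them. Then $g_0(z_1)=0$, and by Lemma \ref{lem:K}(iii) some derivative of $g_0$ is not negligible at $z_1$. On the circle $|z-z_1|=\tilde r^{-N}$, with $N$ standard and large, the first non-negligible Taylor term of $g_0$ dominates the rest of $g$. By Rouch\'e's theorem, a zero of $g$ nearest to $z_1$ is at negligible distance from it. These nearest zeros form a sample $\widetilde Z$ at scale $\tilde r$, on which $P(\chi)$ is negligible.

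Apply the previous results to $\widetilde Z$. The lattice $\Lambda_0\cap\Lambda_{\le k}$ is unchanged. By Lemma \ref{lem:principal}, $\widetilde J_k$ is a prime ideal of height one. It contains the irreducible element $P(\chi)$, which therefore generates it. So $q,q'\in\widetilde\Lambda_*^k$. By Lemma \ref{lem:poly}(iii), $\lambda$ is at negligible distance from a rational number with denominator less than $\tilde r$. But the choice of $\tilde r$ makes every such distance at least $1/(2\tilde r^2)$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{pro:local}]
Return to the sample $Z$, and take $q_1$ as in Lemma \ref{lem:binomial}. Normalize $\mu=\mu_{q_1}$ so that $P(\chi)=e^{2\pi i\mu}-1$, and the other $\mu_q$ so that $\phi_q(0)=0$. Then
\[
\mu(\zz)=m+u,\qquad m\in{}^*\Z,\quad u\text{ negligible}.
\]
Since $\Im\phi_q(m)=O(\log r)$ and $|m|\asymp r^k$, the polynomials $\phi_q$ are real.

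\smallskip
(i) Let us show that they are rational. Let $\Lambda_2\subset\Lambda_*$ be the saturated sublattice of those $q$ for which $\phi_q$ has rational coefficients. Choose a standard $N\geq1$ such that $e^{2\pi i\phi_q(j)}$ depends only on $j$ modulo $N$, for $q\in\Lambda_2$. Let $\zeta_q$ be its value at $m$. Then $V$ lies in the coset $W$ defined by $\chi_q=\zeta_q$, $q\in\Lambda_2$.

By Weyl's theorem on polynomial sequences, the points $(e^{2\pi i\phi_q(j)})_q$, for $j\equiv m$ modulo $N$, are equidistributed in the compact part of $W$. If $V\ne W$, then $V$ meets this compact part in a set of measure zero. Consider those $z\in Z$ for which $\mu(z)$ is within $r^{-B}$ of an integer $j\equiv m$ modulo $N$, and the equations of $V$ have modulus at most $1/r$. For $B$ standard and large, they would form a thin definable set containing $\zz$. Hence $V=W$.

As $V$ has a finite stabilizer, it is a point, and $\Lambda_2=\Lambda_*$. The rank $l$ of $\Lambda_*$ is thus $\hgt J\ge2$. Since $q\mapsto\phi_q$ is injective, some $\phi_q$ has degree at least $2$, and then $\deg q\ge2k$. Moreover, $\phi_q'(\mu)=\mu_q'/\mu'$ is an algebraic function. So $\mu$ is algebraic.

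\smallskip
(ii) Let us show that $u=0$. For $q\in\Lambda_*$, the number $\chi_q(\zz)$ is the value at $(z,U)=(\zz,u)$ of
\[
\zeta_q\exp\bigl(2\pi i(\phi_q(\mu)-\phi_q(\mu-U))\bigr)\in\K[[U]].
\]
These series are linearly independent over $\K$, being multiples of exponentials of distinct polynomials without constant term.

Suppose that $u\ne0$. By Taylor's formula, every nonzero element of $\K[\Lambda_*]$ takes at $\zz$ a value $\kappa(\zz)u^j(1+\epsilon)$, with $\kappa\in\K^\times$ and $\epsilon$ negligible. So the field $L_1$ generated by these values has transcendence degree $l$ over $\K$, residue field $\K$, and a cyclic value group.

Let $L$ be generated over $\K$ by all the $e^{q(\zz)}$, $q\in\Lambda$. Its residue field has transcendence degree at least $n-l$, and its value group has rational rank at least $d-n$. Abhyankar's inequality for $L/L_1$ gives
\[
\trdeg_\K L\ge l+(n-l)+(d-n-1)=d-1 .
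\]
This contradicts the coprimality of $f$ and $g$.

\smallskip
(iii) By Lemmas \ref{lem:height} and \ref{lem:principal}, the prime ideal of elements of $\K[\Lambda_{\le k}]$ vanishing at $\zz$ has height at most one. It contains $g$, and by (ii) it contains the irreducible element $e^{2\pi i\mu}-1$. So we can take $\alpha=\mu$.
\end{proof}

\section{Entire quotients}\label{sec:main}

\subsection{The main theorem}

\begin{notation}
Let $\alpha\in\oK\smallsetminus\C$ be integral over $\C[z]$, with conjugates $\alpha^{(1)},\dots,\alpha^{(N)}$ over $K$. Set
\[
b_\alpha=\prod_{j=1}^N\bigl(e^{2\pi i\alpha^{(j)}}-1\bigr).
\]
This is a nonzero entire holonomic function.
\end{notation}

\begin{theorem}\label{thm:main}
Let $f$ and $g$ be nonzero entire holomorphic solutions of linear differential equations with polynomial coefficients, and assume that $h=f/g$ is entire. Then there are $m\ge0$ and nonconstant algebraic functions $\alpha_1,\dots,\alpha_m$, integral over $\C[z]$ and not necessarily distinct, such that
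\[
b_{\alpha_1}\cdots b_{\alpha_m}\,h
\]
is holonomic. They can be chosen so that, for every $j$,
\begin{itemize}
\item[(i)] $e^{2\pi i\alpha_j}$ is algebraic over $\C(z,g,g',g'',\dots)$;
\item[(ii)] some branch of $\alpha_j$ at infinity is asymptotic to $cz^k$, where $c\neq0$, $k>0$, and $2k$ is at most the order of $f$.
\end{itemize}
\end{theorem}

\subsection{Polar divisors}
Choose $R$ as in Section \ref{sec:hol}, containing $f$ and $g$. Let $\mathfrak P$ be the finite set of primes of height one of $R$ at which $h$ has a pole. For each $\mathfrak p\in\mathfrak P$, choose $a_{\mathfrak p}\in R$ whose divisor is a positive multiple of $\mathfrak p$. This is possible by \S\ref{sse:PV}.

\begin{lemma}\label{lem:positive}
Assume that $a_{\mathfrak p}$ has level $k>0$. Then $f$ has order at least $2k$. Moreover, there is an algebraic function $\alpha\sim cz^k$, $c\neq0$, such that $e^{2\pi i\alpha}\in\oR$ and $e^{2\pi i\alpha}-1$ lies in a prime of $\oR$ above $\mathfrak p$.
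\end{lemma}

\begin{proof}
Set $a=a_{\mathfrak p}$. Choose $\theta$ by Lemma \ref{lem:lower}, and form $\K$ on a narrow sector around it. Write $h=f_1/g_1$ in lowest terms in $\K[\Lambda]$. By flatness, every irreducible factor of $a$ in $\K[\Lambda]$ lies above $\mathfrak p$, so it divides $g_1$ and not $f_1$. Since $f_1=hg_1$ and $h$ is entire, $f_1$ vanishes at all large zeros of $a$.

Divide $f_1$ and $a$ by one of their exponentials. Apply Proposition \ref{pro:local} to them, with $\Lambda$ replaced by the saturated lattice generated by their exponents. We get an irreducible factor $y-1$ of $a$, where $y=e^{2\pi i\alpha}=e^q/\kappa$. We also get a difference of exponents of $f_1$ of degree at least $2k$. The Newton polytope of $f_1$ is a summand of that of $f$, so $\ell_\theta(f)\ge2k$. By Lemma \ref{lem:lower} and Jensen's formula, $f$ has order at least $2k$.

Since $e^q-\kappa$ divides an element of $R_\theta[\Lambda]$, the coefficient $\kappa$ is algebraic over $\Frac R_\theta$. So $y$ is algebraic over $\Frac\oR$, of degree $N$, say. As $y'/y\in\oK$, its norm is a constant multiple of $y^N$. Being holonomic, $y^N$ lies in $\oR$. It remains to contract the ideal $(y-1)$ to $\oR$, and to replace $\alpha$ by $N\alpha$.
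\end{proof}

Let $G_h\subset G$ be the stabilizer of $h$. It permutes $\mathfrak P$.

\begin{lemma}\label{lem:orbit}
Every $G_h$-orbit in $\mathfrak P$ contains a prime $\mathfrak p$ such that $a_{\mathfrak p}$ has positive level.
\end{lemma}

\begin{proof}
Suppose that all $a_{\mathfrak p}$ in some orbit have level zero. Each of them is then an eigenvector of the exponential torus at infinity. By (S), it is also fixed by the Stokes automorphisms, since a new term would raise the level.

Let $I$ be the intersection of the primes in the orbit. It is stable under this torus and these automorphisms. It is also stable under $G_h$, which contains the local groups at finite distance and the monodromy at infinity. By (R), $I$ is $G$-stable. This is impossible, since $I$ is nonzero and proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The polar primes of $h$ in $\oR$ are the primes above $\mathfrak P$. Those above a given $\mathfrak p$ are conjugate under $\operatorname{Gal}(\oK/K')$, and every element of $G$ extends to $\oR$. A differential automorphism of $\oR$ over $K$ sends $e^{2\pi i\alpha}$ to $e^{2\pi i\beta}$, where $\beta$ is a conjugate of $\alpha$ plus a constant. By Lemmas \ref{lem:positive} and \ref{lem:orbit}, every polar prime $\mathfrak q$ of $h$ in $\oR$ therefore contains an element
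\[
y_{\mathfrak q}-1,\qquad y_{\mathfrak q}=e^{2\pi i\alpha_{\mathfrak q}},
\]
where $\alpha_{\mathfrak q}$ is algebraic and satisfies (ii).

Let $H$ be the identity component of the stabilizer of $g$ in $G$. The prime $\mathfrak q$ is one of the finitely many components of the divisor of $g$, so $H$ preserves it. On the other hand, $H$ multiplies $y_{\mathfrak q}$ by constants. Since $y_{\mathfrak q}\equiv1$ modulo $\mathfrak q$, it fixes $y_{\mathfrak q}$. The Galois correspondence gives (i).

As $g$ is entire, $H$ contains the exponential tori at finite distance, for every choice of paths. If $\alpha_{\mathfrak q}$ acquired a pole at a finite point along some path, the corresponding torus would move $y_{\mathfrak q}$. So $\alpha_{\mathfrak q}$ is integral over $\C[z]$.

Finally, $\oR$ is normal, so $h\prod_{\mathfrak q}(y_{\mathfrak q}-1)^N$ lies in $\oR$ for large $N$. It is therefore holonomic. Multiplying by the other factors of the $b_{\alpha_{\mathfrak q}}^N$, which are holonomic too, we obtain the statement.
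\end{proof}

\section{Examples and consequences}\label{sec:ex}

We use here that the functions $e^\beta$, for $\beta$ in a set of representatives of $\oK/\C$, are linearly independent over $\oK$.

\subsection{Non-holonomic quotients}

\begin{proposition}
Let $\alpha\in\oK\smallsetminus\C$ be integral over $\C[z]$. Then
\[
h_\alpha=\frac1{b_\alpha}\prod_j\bigl(e^{2\pi i(\alpha^{(j)})^2}-1\bigr)
\]
is an entire quotient of entire holonomic functions, and is not holonomic.
\end{proposition}

\begin{proof}
The function $(e^{2\pi iw^2}-1)/(e^{2\pi iw}-1)$ is entire in $w$, so its product over the branches of $\alpha$ is entire in $z$.

The Picard--Vessiot ring generated over $\oK$ by the exponentials in the formula is a ring of Laurent polynomials. In it, two binomials $e^\beta-1$ and $e^{\beta'}-1$ are coprime unless $\beta$ and $\beta'$ are linearly dependent over $\Q$ modulo constants. Choose a branch $\alpha^{(1)}$ with the least positive exponent of growth at infinity. No $(\alpha^{(j)})^2$ has this exponent. So the factor $e^{2\pi i\alpha^{(1)}}-1$ of $b_\alpha$ does not cancel, and $h_\alpha$ is not holonomic by \S\ref{sse:PV}.
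\end{proof}

\begin{remark}
Take $f=\sin\pi z$ and $g=\sin(\pi\sqrt z)/\sqrt z$. The quotient is entire. By the same argument, no product of $b_\alpha$ with polynomial $\alpha$ makes it holonomic, whereas $b_{\sqrt z}$ does. Here equality holds in Theorem \ref{thm:main}(ii).
\end{remark}

\subsection{Airy and Bessel functions}

\begin{corollary}
Let $g\neq0$ be an entire holonomic function such that no $e^\beta$, with $\beta\in\oK\smallsetminus\C$, is algebraic over $\C(z,g,g',\dots)$. If $f$ is entire and holonomic and $f/g$ is entire, then $f/g$ is holonomic. This applies to $g=\operatorname{Ai}$, and to $g=z^{-\nu}J_\nu$ for every complex $\nu\notin\frac12+\Z$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}(i), one has $m=0$. The Airy equation and these Bessel equations have Galois group $\mathrm{SL}_2$ over $\oK$ (see \cite[Chapter 8]{PS03}). This group has no nontrivial character. So a function with algebraic logarithmic derivative, which is algebraic over their solutions and $z^\nu$, is an algebraic function times a power of $z$. No $e^\beta$ with $\beta\in\oK\smallsetminus\C$ has this form.
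\end{proof}

\subsection{Exponential polynomials}
An exponential polynomial is here a finite sum $\sum p_je^{q_j}$ with $p_j,q_j\in\C[z]$ of arbitrary degrees.

\begin{corollary}
An entire quotient of two exponential polynomials has the form
\[
\frac{h_1}{p\,(e^{a_1}-1)\cdots(e^{a_m}-1)},
\]
where $h_1$ is an exponential polynomial and $p,a_1,\dots,a_m\in\C[z]$.
\end{corollary}

\begin{proof}
Let $q_j$ be the exponents of the numerator and of the denominator. By Theorem \ref{thm:main}(i), each $a_l=2\pi i\alpha_l$ lies in $\sum\Q q_j+\C$, so it is a polynomial. The product $h\prod(e^{a_l}-1)$ is holonomic, and lies in the fraction field of the Picard--Vessiot ring $K[e^{\pm q_j},e^{\pm a_l}]$. Hence it lies in this ring.
\end{proof}

\appendix

\section{Complements on logarithmic forms}\label{app}

\subsection{Independence}
(Refer to \cite{Ax71} and \cite[Proposition 4]{Ros76}.)

\begin{lemma}\label{lem:Ax}
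Let $L_0\subset L$ be fields of characteristic zero, with $L_0$ algebraically closed. Let $c_j\in L_0$ be linearly independent over $\Q$, and let $u_j\in L^\times$ and $v\in L$. If $\sum c_j\,du_j/u_j+dv=0$ in $\Omega_{L/L_0}$, then the $u_j$ and $v$ lie in $L_0$. Equivalently, the natural map
\[
\bigl(L_0\otimes_\Z(L^\times/L_0^\times)\bigr)\oplus(L/L_0)\longrightarrow\Omega_{L/L_0}
\]
is injective.
\end{lemma}

\subsection{Extension of constants}
Let $\F\supset\C$ be an algebraically closed field of constants. Let $\K_\F$ be the algebraic closure of $\Frac(\F\otimes_\C\K)$, with the derivation $d/dz$. The next lemma is in the spirit of the results of Singer \cite{Sin86} on logarithmic derivatives of holonomic functions.

\begin{lemma}\label{lem:PV}
Let $c_j\in\F$ be linearly independent over $\Q$. Let $u_j\in\K_\F^\times$ and $v\in\K_\F$ satisfy $\sum c_ju_j'/u_j+v'=0$. Then $u_j'/u_j\in\oK$ and $u_j\in\F^\times\K^\times$ for all $j$.
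\end{lemma}

\begin{proof}
(i) Let $L_0$ be the algebraic closure of $\F(z)$. There is a Picard--Vessiot ring $R_1$ over $\oK$ such that the $u_j$ and $v$ lie in the algebraic closure $L$ of $\Frac(L_0\otimes_{\oK}R_1)$. Its Galois group $G_1$ is connected. The Lie algebra $\mathfrak g$ of $G_1$ acts on $L$ by derivations commuting with $d/dz$, and spans the space of all derivations of $L$ over $L_0$.

Set $\omega=\sum c_j\,du_j/u_j+dv\in\Omega_{L/L_0}$. For $\xi\in\mathfrak g$ one has
\[
\omega(\xi)'=\xi\Bigl(\sum c_ju_j'/u_j+v'\Bigr)=0,
\]
so $\omega(\xi)\in\F$. Since $\omega$ is closed, it vanishes on $[\mathfrak g,\mathfrak g]$.

The abelianization of $G_1$ is a product of multiplicative and additive groups. The corresponding extension of $\oK$ is generated by elements $y_l$ and $w_l$ with $y_l'/y_l\in\oK$ and $w_l'\in\oK$. Thus $\omega$ is an $\F$-linear combination of the $dy_l/y_l$ and the $dw_l$. Lemma \ref{lem:Ax} gives
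\[
u_j=\rho_j\prod_ly_l^{r_{jl}},\qquad v=v_0+\sum_lb_lw_l,
\]
with $\rho_j,v_0\in L_0$, $r_{jl}\in\Q$ and $b_l\in\F$.

(ii) By the assumed relation, the form $\beta=\sum c_j\,d\rho_j/\rho_j+dv_0\in\Omega_{L_0/\F}$ is an $\F$-linear combination of rational differentials on a smooth projective complex curve $X$. Choose an extension of $\F(X)$, of finite degree $N$, which contains the $\rho_j$ and $v_0$. Taking traces gives
\[
N\beta=\sum c_j\,\frac{d\Nm\rho_j}{\Nm\rho_j}+d\operatorname{Tr}v_0 .
\]
By Lemma \ref{lem:Ax}, $\rho_j^N/\Nm\rho_j\in\F^\times$. Taking residues and using the independence of the $c_j$, we see that the divisor of $\Nm\rho_j$ is supported on the poles of $\beta$, which are $\C$-points. Hence $\Nm\rho_j\in\F^\times\C(X)^\times$. It follows that $a_j=u_j'/u_j$ lies in $\oK$.

(iii) The norm of $u_j$ to $\Frac(\F\otimes_\C\K)$ is a nonzero solution of $y'=N'a_jy$, for some $N'\geq1$. Specializing to $\C$ the finitely many constants involved, we obtain a nonzero solution in $\K$. An $N'$-th root $\kappa_j\in\K$ of it satisfies $\kappa_j'=a_j\kappa_j$. So $u_j/\kappa_j\in\F^\times$.
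\end{proof}

\end{document}
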